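# Loss of regularity in the K(m,n) equations without vacuum, without a sign condition, and at the compacton threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zilburg and Rosenau proved that nonnegative, compactly supported $W^{3,\infty}$ solutions of the $K(m,n)$ equations, if they exist, have finite lifespan. We show that breakdown does not require the data to vanish anywhere. In a range of exponents containing the classical cases, it occurs for an open dense set of nonnegative data, and some strictly positive analytic data blow up. We also remove the sign condition, lower the regularity hypothesis to the optimal threshold, and construct solutions to which these results apply.

## 1. Results

We study the Rosenau–Hyman equation [RH]

$$u_t+(u^m)_x+(u^n)_{xxx}=0,\qquad u(\cdot,0)=u_0,\tag{1}$$

on $X=\mathbb R$ or on a circle $X=\mathbb T$ of any length. Functions on $\mathbb T$ are viewed as periodic functions on $\mathbb R$. Unless stated otherwise, $m,n\ge2$ are real. Solutions taking negative values are considered only when $m,n$ are integers.

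A *strong solution* on $[0,T]$ is a distributional solution in $C([0,T];L^1(X))\cap L^\infty(0,T;W^{3,\infty}(X))$. This class contains that of [ZR]. The *lifespan* $T^*(u_0)$ is the supremum of the $T$ for which a strong solution exists, and is $0$ if there is none.

### Previous results

- Zilburg and Rosenau [ZR] proved that if $u_0\ge0$ has mass $M>0$ and support in $[a-d,a]$, a proper arc if $X=\mathbb T$, then
$$T^*\le \bar r\,(d/M)^{m-1},\qquad \bar r=M^{-1}\int_{a-d}^a(a-x)u_0\,dx.\tag{2}$$
They describe the existence of such solutions as completely open.
- Germain, Harrop-Griffiths and Marzuola [GHM] constructed degenerate solutions of a different, Hamiltonian, equation and adapted the argument of [ZR] to it. They expected their existence proof to extend to (1) for $n\ge3$.
- Ambrose and Wright [AW] proved local well-posedness of $K(2,2)$ for strictly positive periodic data. Their blow-up result is conditional: if the solution reaches zero, its $H^4$ norm blows up.
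- Jeong and Oh [JO] constructed, for $n=2$, particular smooth degenerate data with no local solution in $L^\infty_tC^s_x$, for even $s\ge6$.
- Galaktionov and Pohozaev [GP] studied self-similar singularities of $u_t=(uu_x)_{xx}$ and proved blow-up results for it by test functions.

To my knowledge, no breakdown result for (1) was known for strictly positive data, for arbitrary sign-changing compactly supported data, or at the regularity of compactons.

### New results

Let $\mathcal P=\{f\in L^{n+1}(X):f\ge0\}$.

**Theorem 1 (no vacuum is needed).** *Let $X=\mathbb R$ and $m<3n+2$, or let $X=\mathbb T$ and $m\le n+1$.*

*(a) For every $\varepsilon>0$, the set $\{T^*\le\varepsilon\}$ contains an open dense subset of $\mathcal P$.*

*(b) If $X=\mathbb R$ and $m\ge n$, then for every $k\ge4$ the set $\{T^*<\infty\}$ contains an open dense subset of $\{f\in W^{k,1}(\mathbb R):f\ge0\}$.*

*(c) If $X=\mathbb R$, $0\ne U\in\mathcal P$ and $\int x^2U<\infty$, there are $\tau,\kappa_0>0$ such that $T^*(AU(\cdot/\delta))\le\tau\delta^3A^{1-n}$ for all $A,\delta>0$ with $\delta^2A^{m-n}\le\kappa_0$.*

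Call $a$ a *flat zero* of $f$ if $|f(x)|^{n-1}=O(|x-a|^3)$ as $x\to a$. For $n\ge4$, every zero of a Lipschitz function is flat. Put $\bar u_r=r^{-1}\int_{a-r}^a(u_0)_+$ and

$$\mathcal T(u_0,a)=\inf_{r>0}\ \min\Big\{\frac{4^m}{m-1}\,\frac{r}{\bar u_r^{\,m-1}},\ \frac{4^n}{n-1}\,\frac{r^3}{\bar u_r^{\,n-1}}\Big\}.$$

This is finite if $u_0$ is continuous and positive somewhere to the left of $a$. In the setting of (2), the choice $r=2\bar r$ gives $\mathcal T\le C_m\bar r(\bar r/M)^{m-1}$. Thus, up to a constant, $d$ is replaced by $\bar r\le d$.

**Theorem 2 (no sign condition is needed).**

*(a) If $u_0\not\equiv0$ between two of its flat zeros, then $T^*<\infty$. In particular this holds for every nonzero compactly supported datum on $\mathbb R$, and for every nonzero datum on $\mathbb T$ with a single flat zero.*

*(b) If $a$ is a flat zero of $u_0$, and $u_0\ge0$ or $n\ge3$, then $T^*\le\mathcal T(u_0,a)$.*

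The exponent $3$ in the definition of flatness cannot be replaced by $2$. Indeed, $\frac43\cos^2\frac{x-t}4$ and $\sqrt{3/2}\cos\frac{x-t}3$ are global smooth periodic solutions of $K(2,2)$ and $K(3,3)$.

**Theorem 3 (optimal regularity).** *Let $m,n>1$ and $\alpha=2/(n-1)$. Let $u\ge0$ be a bounded continuous distributional solution on $\mathbb R\times[0,T]$, with $u_0=0$ on $[a,b]$, $a<b$. Suppose there is a nondecreasing $\omega>0$ with $\omega(0+)=0$ such that, for all $t$ and all intervals $I\subset[a,b]$,*

$$\inf_{P\text{ polynomial},\ \deg P\le\alpha}\ \sup_I|u(\cdot,t)-P|\le\omega(|I|)\,|I|^\alpha.\tag{3}$$

*Then $u=0$ on $[a,b]\times[0,T]$, and $T\le\mathcal T(u_0,a)$.*

Condition (3) holds if $u\in L^\infty_tC^\beta_x$ for some $\beta>\alpha$. It also holds if $n=2$ and $u_{xx}$ is jointly continuous, or if $n=3$ and $u_x$ is jointly continuous. So for $n=2$ the continuity of $u_{xx}$ is lost, as observed numerically in [ZR].

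The hypothesis $\omega(0+)=0$ cannot be dropped for any $m,n>1$. The compacton of speed one is $q(x-t)^\alpha$, where $q$ is one arch of $q'^2=c_1-c_2q^{\alpha(m-1)}$ with $c_1,c_2>0$. Its $j$-th derivative is $O(s^{\alpha-j})$ at distance $s$ from an edge. It is therefore a global solution satisfying (3) with constant $\omega$.

**Theorem 4 (existence).** *Let $p\ge4$ and $u_0=h_+^p$, where $h\in C^\infty(X)$ is bounded together with each derivative and $h_+\in L^1(X)$. For some $T>0$, (1) has a solution $u\in C([0,T];L^1\cap C_b^3)$ with $e^{-1}u_0\le u\le eu_0$ and $|u_t|\le Cu_0$.*

**Corollary 5.**

*(a) Let $X=\mathbb T$, $m\le n+1$ and $\varepsilon>0$. There is a set of strictly positive $C^\infty$ data, dense in $\mathcal P$, whose solutions are smooth and positive up to a time $T_1\in(0,\varepsilon]$ and satisfy $\limsup_{t\uparrow T_1}\|u_{xxx}(t)\|_\infty=\infty$.*

*(b) For $K(2,2)$ on $\mathbb R/2\pi\mathbb Z$, the datum $1+(1+\cos x)^{10}$ blows up in this sense with $T_1<2\cdot10^{-4}$.*

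*(c) On $\mathbb R$, if $m<3n+2$ and $\delta^2A^{m-n}$ is small enough, the Gaussian $Ae^{-x^2/\delta^2}$ has $0<T^*<\infty$.*

*(d) On $\mathbb R$, let $U\not\equiv0$ be a compactly supported datum as in Theorem 4. Then $T^*(AU(\cdot/\delta))\asymp\min\{\delta A^{1-m},\delta^3A^{1-n}\}$, uniformly in $A,\delta>0$.*

I do not know whether the restrictions on $m$ in Theorem 1 are necessary. Theorems 2–4 need no relation between $m$ and $n$.

## 2. Basic identities

**Lemma 6.** *Let $u$ be a strong solution and $v=u^n$. Then $v\in L^\infty_tW^{3,\infty}_x$, and $u$ is Lipschitz in $(x,t)$. Let either $w=u_+$ and $s_m=s_n=1$, or $w=u_-:=\max(-u,0)$ and $s_k=(-1)^{k+1}$.*

*(a) With $Q=1_{\{w>0\}}(vv_{xx}-\frac12v_x^2)=\frac12(w^{2n})_{xx}-\frac32((w^n)_x)^2$,*

$$\partial_t\frac{w^{n+1}}{n+1}+\partial_x\Big(\frac{s_m\,m}{m+n}w^{m+n}+s_nQ\Big)=0.\tag{4}$$

*The flux is Lipschitz in $x$ and vanishes where $u=0$.*

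*(b) The integral $\int_Xw^{n+1}$ is conserved. In particular, $u_0\ge0$ implies $u\ge0$.*

*(c) If $n>2$, then $w^n\in L^\infty_tW^{3,\infty}_x$ and $w_t+s_m(w^m)_x+s_n(w^n)_{xxx}=0$.*

*Proof.* The bound on $v$ follows from the chain rule. When $2<n<3$ we have $u\ge0$, and the term $u^{n-3}u_x^3$ is bounded because $u_x^2\le2\|u_{xx}\|_\infty u$. The equation then bounds $u_t$. By interpolation, $u_x$ and $u_{xx}$ are jointly continuous.

If a Lipschitz function $F$ of $x$ vanishes on $\{u=0\}$, then $F1_{\{w>0\}}$ is Lipschitz with derivative $F_x1_{\{w>0\}}$. Apply this to $F=vv_{xx}-\frac12v_x^2$, for which $F_x=vv_{xxx}$, and multiply (1) by $\pm w^n$. This gives (a).

Integration gives (b), since on $\mathbb R$ the flux tends to zero at infinity. If $n>2$, then $v$, $v_x$ and $v_{xx}$ all vanish on $\{u=0\}$, and the same observation gives (c). ∎

## 3. Proof of Theorem 1

The substitution $u(x,t)=A\,w\big((x-c)/\delta,\ A^{n-1}\delta^{-3}t\big)$ turns (1) into

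$$w_t+\kappa(w^m)_x+(w^n)_{xxx}=0,\qquad\kappa=\delta^2A^{m-n}.\tag{5}$$

When $\kappa=0$, the mass and second moment are formally conserved, so a nonnegative solution cannot spread. A one-sided second moment then decreases at a fixed rate and must become negative, in the spirit of Glassey's virial argument [G]. We first prove a local and stable version of this contradiction.

**Proposition 7.** *Let $U\ge0$ and $0<\int(1+x^2)U<\infty$. There is $\tau=\tau(U,n)$ with the following property. For every $B>0$ and every sufficiently large $R$, there is $\eta>0$ such that no continuous distributional solution $w\ge0$ of (5), with $\kappa\ge0$, on $[-2R,2R]\times[0,\tau]$ satisfies*

$$\int_{-2R}^{2R}|w(\cdot,0)-U|\le\eta,\qquad \sup_t\int_{-2R}^{2R}w^{n+1}\le B,\qquad \kappa\int_0^\tau\!\!\int_{-2R}^{2R}w^m\le\eta.\tag{6}$$

*Proof.* Put $M=\int U$, $\ell=(M^{-1}\int x^2U)^{1/2}$ and

$$\Phi(x)=\frac12\int_{-2\ell}^{2\ell}(y-x)_+^2\,dy.$$

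Then $\Phi\ge0$ and $\Phi'''=-1_{(-2\ell,2\ell)}$. Define $\tau$ by

$$\tau\,(M/2)^n(4\ell)^{1-n}=1+\int U\Phi.$$

Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(-2,2)$, $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\varphi\in\{1,x^2,\Phi\}$ and $R\ge\max(1,2\ell)$,

$$|\varphi\chi_R|+|(\varphi\chi_R)'|\le CR^2,\qquad|(\varphi\chi_R)'''-\varphi'''|\le C/R.$$

Suppose (6) holds. Hölder's inequality gives $\int_{-2R}^{2R}w^n\le B^{n/(n+1)}(4R)^{1/(n+1)}$. Testing (5) with $\varphi\chi_R$ therefore yields, for $t\le\tau$,

$$\Big|\int w(t)\varphi\chi_R-\int U\varphi-\int_0^t\!\!\int w^n\varphi'''\Big|\le\Theta:=C\Big(\int_{|x|>R}x^2U+R^2\eta+\tau(B/R)^{\frac n{n+1}}\Big).$$

Take $R$ large and then $\eta$ small, so that $\Theta<1$ and $(1+\frac1{4\ell^2})\Theta\le M/4$. The choices $\varphi=1$ and $\varphi=x^2$ give

$$\int_{-2\ell}^{2\ell}w(t)\ge\int w(t)\Big(1-\frac{x^2}{4\ell^2}\Big)\chi_R\ge\frac M2.$$

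Hence $\int_{-2\ell}^{2\ell}w(t)^n\ge(M/2)^n(4\ell)^{1-n}$. The choice $\varphi=\Phi$ now gives $0\le\int w(\tau)\Phi\chi_R\le-1+\Theta<0$, a contradiction. ∎

On the line we control the convection by Kato's local smoothing [K] and an almost monotonicity estimate of the kind used by Martel and Merle [MM]. Let $\Psi(x)=(1+e^{-x})^{-1}$. Then $|\Psi''|,|\Psi'''|\le\Psi'\le\Psi\le\min(1,e^x)$.

**Lemma 8.** *Let $m<3n+2$ and $0<\kappa\le1$. Let $w\ge0$ be a strong solution of (5) on $\mathbb R\times[0,\tau]$ with $\int w^{n+1}\le E$.*

*(i) For $L\ge1$ and $\psi_L=\Psi(1+x/L)$,*
$$\int w(t)^{n+1}\psi_L\le\int w(0)^{n+1}\psi_L+C(E)\tau/L.$$

*(ii) There are $C_*(B,R,\tau)$, independent of $E$, and $L_0(E,R,\tau)$ such that, if $\sup_t\int_{-L}^\infty w^{n+1}\le B$ for some integer $L\ge L_0$, then $\int_0^\tau\int_{-2R}^{2R}w^m\le C_*$.*

*None of these constants depends on $\kappa$.*

*Proof.* For $j\in\mathbb Z$ put $I_j=[j,j+1]$, $e_j=\int_{I_j}w^{n+1}$ and $D_j=\int_{I_j}((w^n)_x)^2$. We have $\min_{I_j}w^{n+1}\le e_j$ and $(w^{(3n+1)/2})_x=\frac{3n+1}{2n}w^{(n+1)/2}(w^n)_x$. Therefore

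$$\int_{I_j}w^{4n+2}\le e_j\max_{I_j}w^{3n+1}\le Ce_j\big(e_j^{(3n+1)/(n+1)}+e_jD_j\big).\tag{7}$$

Let $\psi$ be $\Psi$ or $\psi_L$. The identity (4), rescaled, gives

$$\frac1{n+1}\frac d{dt}\int w^{n+1}\psi+\frac32\int((w^n)_x)^2\psi'\le\int(w^{2n}+w^{m+n})\psi'.$$

Both $2n$ and $m+n$ lie in $[n+1,4n+2)$. Hence $w^{2n}+w^{m+n}\le\epsilon w^{4n+2}+C_\epsilon w^{n+1}$ for every $\epsilon>0$. On $I_j$, take $\epsilon=c/(1+e_j^2)$ with $c$ small and apply (7). Since $\psi'$ varies by a factor at most $e$ on $I_j$, we obtain

$$\frac d{dt}\int w^{n+1}\psi+\sum_j\psi'(j)D_j\le\sum_j\psi'(j)\Lambda(e_j)\,e_j,\tag{8}$$

where $\Lambda$ is a nondecreasing function depending only on $m,n$. Since $\psi_L'\le1/L$, this proves (i).

For (ii), integrate (8) with $\psi=\Psi$ and split at $x=-L$:

$$\int_0^\tau\sum_j\Psi'(j)D_j\,dt\le(1+\tau\Lambda(B))B+e^{-L}(1+\tau\Lambda(E))E.$$

Choose $L_0\ge2R+1$ so that the last term is at most $1$. For the intervals $I_j$ meeting $[-2R,2R]$, we then have $e_j\le B$ and $\int_0^\tau D_j\le C(B,R,\tau)$. Now use (7) and $w^m\le1+w^{4n+2}$. ∎

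In the rest of this section, $\|\cdot\|$ is the $L^{n+1}$ norm. Solutions are nonnegative and conserve this norm, by Lemma 6.

**Proof of (c).** Take $B=E=\|U\|^{n+1}$. Let $\tau,R,\eta,C_*$ be given by Proposition 7 and Lemma 8(ii). If $\kappa\le\kappa_0:=\min(1,\eta/C_*)$, a strong solution of (5) on $[0,\tau]$ with datum $U$ would satisfy (6). So none exists.

**Proof of (a).** Let $f\in\mathcal P$ vanish near $0$; such functions are dense. Let $0\le U\in C_c^\infty(-1,1)$ be nonzero, with $\|U\|$ as small as we wish. Set

$$A=\delta^{-1/(n+1)},\qquad f_\delta=f+AU(\cdot/\delta).$$

Then $\|f_\delta-f\|=\|U\|$. It suffices to show that, for small $\delta$, we have $T^*\le\varepsilon$ on a neighbourhood of $f_\delta$ in $\mathcal P$.

The rescaling with $c=0$ preserves the $L^{n+1}$ norm, and $\kappa=\delta^{(3n+2-m)/(n+1)}\to0$ as $\delta\to0$. Put $B=E=(\|f\|+\|U\|+1)^{n+1}$ and take $\tau,R,\eta$ from Proposition 7. On $\mathbb R$, take $C_*$ from Lemma 8(ii). On $\mathbb T$, where $w^m\le1+w^{n+1}$, take $C_*=\tau(4R+B)$.

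Choose $\delta$ so small that $\kappa\le\min(1,\eta/C_*)$, $\tau\delta^3A^{1-n}\le\varepsilon$, and $f=0$ on $[-2R\delta,2R\delta]$. On $\mathbb T$, also require $4R\delta$ to be less than the period. If $u_0\in\mathcal P$ is close enough to $f_\delta$, any rescaled solution on $[0,\tau]$ satisfies (6). Hence $T^*(u_0)\le\varepsilon$.

**Proof of (b).** Fix a nonzero $0\le U\in C_c^\infty(-1,1)$ and put $B=2(\|U\|+1)^{n+1}+1$. Take the corresponding $\tau,R,\eta,C_*$, and fix $\delta\le1$ with $\delta^2C_*\le\eta$. Since $m\ge n$, we have $\kappa\le\delta^2$ for all $A\le1$.

Let $0\le f\in C_c^\infty(\mathbb R)$; such functions are dense in the nonnegative cone of $W^{k,1}$. Put $f_{A,c}=f+AU((\cdot-c)/\delta)$. As $A\to0$, this tends to $f$ in $W^{k,1}$, uniformly in $c$. Since $W^{k,1}$ embeds in $L^{n+1}$, it suffices to find, for each $A\le1$, a point $c$ such that $T^*<\infty$ near $f_{A,c}$ in $\mathcal P$.

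After rescaling, $f_{A,c}$ becomes $U+\tilde f_c$. The norm of $\tilde f_c$ does not depend on $c$, and its support moves to $-\infty$ as $c\to\infty$. Put $E=(\|U\|+\|\tilde f_c\|+1)^{n+1}$. Fix an integer $L\ge L_0$ with $2C(E)\tau/L\le1$. Then fix $c$ so large that $\tilde f_c=0$ on $[-2R,\infty)$ and $\|\psi_L^{1/(n+1)}\tilde f_c\|\le\frac12$.

Suppose $w$ is a solution on $[0,\tau]$ with $\|w(0)-U-\tilde f_c\|\le\min(\frac12,\frac\eta{4R})$. Since $\psi_L\ge\frac12$ on $[-L,\infty)$, Lemma 8(i) gives $\sup_t\int_{-L}^\infty w^{n+1}\le B$. By Lemma 8(ii), all of (6) holds, which is impossible. ∎

## 4. Proof of Theorem 2

The first lemma uses the cubic test function of [GP].

**Lemma 9.** *Let $m,n>1$. If $w\ge0$ is a bounded continuous distributional solution of (1) on $\mathbb R\times[0,T]$ that vanishes for $x\ge a$, then $T\le\mathcal T(w(0),a)$.*

*Proof.* Let $\varphi=((x-a+2r)/r)_+^3$ and $Y=r^{-1}\int w\varphi$. Then $Y(0)\ge r^{-1}\int_{a-r}^aw(0)$. On $[a-2r,a]$ we have $\varphi'\ge\frac3{2r}\varphi$ and $\varphi'''\ge\frac3{4r^3}\varphi$, and the integral of $\varphi$ is $4r$. By Jensen's inequality,

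$$Y'=r^{-1}\int(w^m\varphi'+w^n\varphi''')\ge4^{-m}r^{-1}Y^m+4^{-n}r^{-3}Y^n.$$

Keep either term and integrate. ∎

**Lemma 10.** *For a strong solution, a flat zero of $u_0$ is a flat zero of $u(t)$ for every $t$.*

*Proof.* Let the zero be at $0$. Constants depend only on $m$, $n$ and $\|u\|_{L^\infty_tW_x^{3,\infty}}$. For $0<r\le1$ define $N_r(t)>0$ by

$$N_r^{n+1}=\frac1r\int_{-r}^r|u|^{n+1}+r^{3(n+1)}.$$

Taylor's formula and the equivalence of norms on quadratic polynomials give $r^j|\partial_x^ju|\le CN_r$ on $[-r,r]$, for $j=0,1,2$. Hence $|Q|\le Cr^{-2}N_r^{2n}$ there. Also $|(w^{m+n})_x|\le C|u|^{n+1}$. Integrating (4) over $[-r,r]$ for $w=u_\pm$ gives

$$|(N_r^{n+1})'|\le CN_r^{n+1}+Cr^{-3}N_r^{2n}.$$

So $Y_r=r^{-3}N_r^{n-1}$ satisfies $|Y_r'|\le CY_r(1+Y_r)$.

Suppose $0$ is a flat zero of $u(t_0)$. Its Taylor coefficients of order less than $3/(n-1)$ vanish, and $3/(n-1)\le3$. Thus $|u(x,t_0)|^{n-1}\le C|x|^3$ on $[-1,1]$, and $Y_r(t_0)\le C_0$, with $C_0$ independent of $r$ and $t_0$.

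Consequently $Y_r\le2C_0$ on $[t_0,t_0+t_1]\cap[0,T]$ for all $r$, with $t_1>0$ independent of $t_0$. So $0$ remains a flat zero on that interval. Iterate. ∎

At a flat zero $a$ we have $v=O(|x-a|^3)$, so $u=v=v_x=v_{xx}=0$ there. Integrating the equation by parts therefore produces no boundary terms at $a$.

**Proof of (b).** By Lemmas 6 and 10, $u_+1_{\{x<a\}}$ is a distributional solution. Apply Lemma 9.

**Proof of (a).** Let the flat zeros be $0$ and $d$. All spatial integrals and norms below are over $(0,d)$. By (4), the quantities $E_\pm=\int u_\pm^{n+1}$ are constant, and $E=E_++E_->0$. We bound $T$ in terms of the data.

*Case 1: $n>2$ or $E_-=0$.* Choose $w=u_\pm$ nonzero on $(0,d)$. It satisfies the equation in Lemma 6(c) there. So $M=\int w>0$ is constant and, as in [ZR],

$$s_m\frac d{dt}\int xw=\int w^m\ge M^md^{1-m}.$$

Since $0\le\int xw\le dM$, we get $T\le d^mM^{1-m}$.

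*Case 2: $n=2$ and $E_->0$.* Now mass can cross the zeros of $u$, so we use (4). Put $w=u_-$, $D=\int((w^2)_x)^2$ and $H=\frac13\int xw^3$. Then $0\le H\le dE_-/3$ and

$$H'=\frac32D+(-1)^{m+1}\frac m{m+2}\int w^{m+2}.\tag{9}$$

The inequalities $\|w\|_\infty^4\le dD$ and $E_-\le d\|w\|_\infty^3$ give $D\ge D_0:=d^{-1}(E_-/d)^{4/3}$. If $m$ is odd, then $H'\ge\frac32D_0$, which bounds $T$.

If $m$ is even, use $\frac d{dt}\int xu=\int u^m$ and $|\int xu|\le d^{5/3}E^{1/3}$ to get

$$\int_0^T\!\!\int u^m\le2d^{5/3}E^{1/3}.\tag{10}$$

For $m\ge4$ this bounds $T$, because $\int u^m\ge d(E/d)^{m/3}$. For $m=2$,

$$\frac12\int w^4\le\frac12(dD)^{1/2}\int u^2\le\frac12D+\frac d8\Big(\int u^2\Big)^2.$$

Insert this in (9), and use (10) and $\int u^2\le d^{1/3}E^{2/3}$. We obtain $TD_0\le dE_-/3+d^3E/4$. ∎

## 5. Proof of Theorem 3

Consider the equation

$$w_t+\kappa_1(w^m)_x+\kappa_2(w^n)_{xxx}=0,\qquad\kappa_1,\kappa_2\ge0.\tag{11}$$

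We use Stampacchia's iteration, which was applied to waiting times for thin films in [DGG].

**Lemma 11.** *Let $w\ge0$ be a continuous distributional solution of (11) on $[a',b']\times[0,1]$, with $b'-a'\ge3$ and $w(\cdot,0)=0$. Suppose $w$ satisfies (3) with $\omega=1$ for $|I|\le1$. If $\kappa=\kappa_1+\kappa_2>0$ is small enough, then $w=0$ on $[a'+C\kappa^{1/3},b'-C\kappa^{1/3}]\times[0,1]$. The constant and the smallness threshold depend only on $m,n$.*

*Proof.* Fix a nonzero $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$, and let $\zeta_I$ be its affine copy on $I$. By (3) and the equivalence of norms on polynomials of degree at most $\alpha$,

$$\sup_Iw\le C_0\Big(\frac1{|I|}\int w\zeta_I+|I|^\alpha\Big),\qquad|I|\le1.\tag{12}$$

Let $N(t)$ be the maximum of $w$ on $[a',b']\times[0,t]$. Testing (11) with $\zeta_I$, $|I|=1$, and using (12) gives $N\le C_0+C\kappa(N^m+N^n)$. Since $N$ is continuous and $N(0)=0$, we get $N\le2C_0$ for small $\kappa$.

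For $0\le s\le1$ put $J_s=[a'+s,b'-s]$ and

$$\mu(s)=\sup\Big\{\int_Iw(t):\ 0\le t\le1,\ I\subset J_s,\ |I|=1\Big\}\le2C_0.$$

Apply (12) with $|I|=(\mu(s)/2C_0)^{1/(1+\alpha)}$. It gives $w\le C\mu(s)^{\alpha/(1+\alpha)}$ on $J_s$, which is also true if $\mu(s)=0$.

Let $s+\sigma\le1$ and let $I\subset J_{s+\sigma}$ have length one. Test (11) with a cutoff equal to $1$ on $I$ and supported within distance $\sigma$ of $I$. This gives

$$\mu(s+\sigma)\le C_1\kappa\,\sigma^{-3}\mu(s)^{1+\beta},\qquad\beta=\frac{\alpha(\min(m,n)-1)}{1+\alpha}>0.$$

Define $\sigma_k$ by $\sigma_k^3=2C_1\kappa(2^{1-k}C_0)^\beta$. Then $\sum_{k\ge0}\sigma_k=C\kappa^{1/3}\le1$ for small $\kappa$. By induction, $\mu(\sigma_0+\dots+\sigma_{k-1})\le2^{1-k}C_0$. Since $\mu$ is nonincreasing, $\mu(C\kappa^{1/3})=0$. ∎

To prove Theorem 3, divide $[0,T]$ into $k$ steps of length $\tau=T/k$. On the step starting at $t_0$, set

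$$w(x,t)=\frac{u(\tau x,t_0+\tau t)}{\omega(\tau)\tau^\alpha}.$$

This satisfies (3) with $\omega=1$ for $|I|\le1$. Because $\alpha(n-1)=2$, it solves (11) with

$$\kappa_1=(\omega(\tau)\tau^\alpha)^{m-1},\qquad\kappa_2=\omega(\tau)^{n-1}.$$

Thus $\kappa\to0$ as $k\to\infty$. For large $k$, Lemma 11 applies at each step in turn. Each step shortens the interval on which $u$ is known to vanish by at most $C\kappa^{1/3}\tau$ at each end. The total loss at each end is $CT\kappa^{1/3}$, which tends to zero.

Hence $u=0$ on $[a,b]\times[0,T]$. It follows that $u1_{\{x<a\}}$ is a distributional solution, and Lemma 9 finishes the proof. ∎

## 6. Proof of Theorem 4

We prove the theorem for equation (11), with $T$ uniform in $\kappa_1,\kappa_2\in[0,1]$. The coordinate $y$ below and the exchange of weights for derivatives follow [GHM]. Weights that cancel the second-order term are also used in [AW].

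**Step 1: positive periodic approximations.** On $\mathbb T$, let $g=\frac12(h+\sqrt{h^2+\epsilon^2})$ with $0<\epsilon\le1$. On $\mathbb R$, first replace $h$ by the $4R$-periodic extension of $h\chi_R$, and take $\epsilon=1/R$.

We have $g=\epsilon G(h/\epsilon)$, where $G(\xi)=\frac12(\xi+\sqrt{\xi^2+1})$ satisfies $|G^{(i)}|\le C_iG^{1-i}$ for $i\ge1$. Also $g\le h_++\epsilon$. Hence, uniformly in $\epsilon$,

$$0<g\le C,\qquad|g^{i-1}\partial_x^ig|\le C_i\quad(i\ge1),\qquad\int g\,dx\le C.\tag{13}$$

Integrals are over one period. In Steps 2–5, constants depend only on $m,n,p$, finitely many of the constants in (13), and a lower bound for the period.

**Step 2: change of variables.** Put

$$\theta=\frac{p(n-1)}3-1>0,\qquad\lambda=g^\theta,\qquad dy=\frac{dx}{\lambda g},\qquad s=\frac{p(m-1)-1}\theta>0.$$

Since $p\ge4$, we have

$$\lambda^3+\lambda^s=g^{p(n-1)-3}+g^{p(m-1)-1}\le Cg.\tag{14}$$

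Let $S^q$ consist of $\lambda^q$ times polynomials in the bounded functions $g^{i-1}\partial_x^ig$. Then $\partial_yS^q\subset S^{q+1}$, and $\gamma:=\lambda_y/\lambda\in S^1$.

Seek the solution in the form $u=g^pe^z$, with $z(0)=0$. The chain rule gives

$$u^{-1}(u^n)_{xxx}=e^{-z}(\partial_y+c_2\gamma)(\partial_y+c_1\gamma)(\partial_y+c_0\gamma)e^{nz},\qquad c_i=\frac{pn-i(\theta+1)}\theta.$$

Let $K=c_0+c_1+c_2=p(2n+1)/\theta$ and $a_3=\kappa_2ne^{(n-1)z}$. After adding a viscosity $0<\nu\le1$, the equation becomes

$$z_t+a_3\Big[z_{yyy}+(3nz_y+K\gamma)z_{yy}+\sum_{i=0}^3b_iz_y^{3-i}\Big]+\kappa_1m\lambda^{s-1}e^{(m-1)z}\Big(z_y+\frac p\theta\gamma\Big)=-\nu z_{yyyy},\tag{15}$$

with $b_i\in S^i$. This is a semilinear parabolic equation on a circle. It has a smooth solution, which continues as long as a fixed high Sobolev norm stays bounded.

Call $e^{cz}\,b\prod_l\partial_y^{i_l}z$ a *monomial of weight $q$* if all $i_l\ge1$ and $b\in S^{q-\sum i_l}$. The product may be empty. Differentiation in $y$ raises the weight by one.

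For $j\ge5$, the function $Z=\partial_y^jz$ satisfies

$$Z_t+a_3Z_{yyy}+a_2Z_{yy}+a_1Z_y+\mathcal R=-\nu Z_{yyyy},\qquad a_2=a_3\big[(3n+j(n-1))z_y+K\gamma\big].$$

Here $a_1$ is a sum of monomials of weight $2$ or $s-1$ with $\sum i_l\le2$. The remainder $\mathcal R$ is a sum of monomials with all $i_l\le j$, of two kinds:

- weight $j+3$, with $\sum i_l\le j+3$;
- weight $j+s$, with $\sum i_l\le j+1$.

**Step 3: energies and pointwise bounds.** Fix an integer $J\ge\max(5,K)$. For $J\le j\le4J$ define

$$k_j=\min\{2K/3,\ j+1-3J\},\qquad d_j=\tfrac23\big(3n+j(n-1)\big)-(n-1),$$

$$W_j=\lambda^{k_j}e^{d_jz},\qquad\mathcal E_j=\int W_j(\partial_y^jz)^2\,dy.$$

Then $k_J=1-2J$, $k_{4J}=2K/3$ and $k_j\le k_{j+1}\le k_j+1$. Assume, as a bootstrap hypothesis, that $|z|\le1$ and $\sum_j\mathcal E_j\le1$. We claim that

$$|\partial_y^iz|\le C\lambda^i\quad(1\le i<J),\qquad|\partial_y^iz|\le C\lambda\quad(1\le i\le2J+1).\tag{16}$$

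Since $\partial_y(1/\lambda)$ is bounded, $\lambda$ is comparable to $\lambda(y_0)$ on an interval of length $c/\lambda(y_0)$ about any $y_0$. This interval has $x$-length $O(c)$, so for small $c$ it lies within one period. Rescale it to unit length. The bounds $|z|\le1$ and $\int\lambda^{1-2J}(\partial_y^Jz)^2\le C$ become a bound in $H^J(0,1)$. This proves the first claim.

For $J\le i\le2J+2$ we have $k_i\le-2$. So $\lambda^{-1}\partial_y^iz$ is bounded in $H^1$ for $J\le i\le2J+1$, and the second claim follows.

By (16), a monomial of weight $q$ with all $i_l<J$ is $O(\lambda^q)$. In particular, (15) gives $|z_t|\le C$.

**Step 4: the energy estimate.** Write $W=W_j$. Integration by parts gives

$$\begin{aligned}\mathcal E_j'={}&\int\big[W_t+(Wa_3)_{yyy}-(Wa_2)_{yy}+(Wa_1)_y\big]Z^2+\int\big[2Wa_2-3(Wa_3)_y\big]Z_y^2\\&-2\int WZ\mathcal R-2\nu\int WZZ_{yyyy}.\end{aligned}\tag{17}$$

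The first bracket is $O(W)$ by Step 3.

By the choice of $d_j$, the second bracket equals $(2K-3k_j)\gamma a_3W$. It vanishes for $j=4J$. For $j<4J$ it is $O(\lambda^{k_j+1})=O(W_{j+1})$, so it contributes at most $C\mathcal E_{j+1}$.

Next we show that $\int W\mathcal R^2\le C$. There are two cases for a monomial in $\mathcal R$.

- *All $i_l<J$.* By (14), the monomial is $O(\lambda^jg)$. Since $k_j+2j\ge1$, its contribution is at most $C\int\lambda g^2\,dy=C\int g\,dx\le C$.
- *The largest order $i_1$ is at least $J$.* All other orders are at most $2J+1$, so the other derivative factors are $O(\lambda)$. The coefficient $b$ is bounded, except possibly for a monomial of the second kind with $\sum i_l=j+1$. In that case $b=O(\lambda^{s-1})$ and at least one other derivative factor is present. So the monomial is always $O(|\partial_y^{i_1}z|)$. Since $k_{i_1}\le k_j$, it contributes at most $C\mathcal E_{i_1}$.

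Finally, $|W_y|+|W_{yy}|\le CW$, and

$$\int WZ_y^2\le\Big(\mathcal E_j\int WZ_{yy}^2\Big)^{1/2}+C\mathcal E_j.$$

The viscous term equals $-2\nu\int(WZ_{yy}+2W_yZ_y+W_{yy}Z)Z_{yy}$. By Young's inequality it is at most $C\nu\mathcal E_j$.

Thus $\sum_j\mathcal E_j'\le C$ and $|z_t|\le C$. Since $z(0)=0$, the bootstrap closes on an interval $[0,T]$ independent of $\epsilon,\nu,\kappa_1,\kappa_2$. For fixed $\epsilon$ it bounds $z$ in $H^{4J}$, so the solution of (15) exists on $[0,T]$.

**Step 5: limits.** Let $\nu\to0$ along a subsequence, using the Arzelà–Ascoli theorem. We obtain a solution $u=g^pe^z$ of (11) that satisfies $|z|\le1$, $|z_t|\le C$, and the first bound in (16) for $i\le4$.

Since $\partial_x=(\lambda g)^{-1}\partial_y$, we get $|\partial_x^iz|\le Cg^{-i}$. Hence $|\partial_x^iu|\le Cg^{p-i}\le C$ for $i\le4$, and $|u_t|\le Cg^p$.

Now let $\epsilon\to0$ along a subsequence. The locally uniform limit solves (11), lies in $L^\infty_tW^{4,\infty}_x$, and satisfies $e^{-1}u_0\le u\le eu_0$ and $|u_t|\le Cu_0$. By interpolation it lies in $C([0,T];L^1\cap C^3_b)$. ∎

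## 7. Proof of Corollary 5

**Lemma 12.** *Let $0<u_0\in C^\infty(\mathbb T)$. Then (1) has a unique maximal smooth positive solution, on $[0,T_1)$ with $0<T_1\le T^*$. If $T_1<\infty$, then $u_{xxx}$ is unbounded as $t\uparrow T_1$.*

*Proof.* The difference $w$ of two smooth positive solutions satisfies $w_t+(aw)_x+(bw)_{xxx}=0$, with $a,b$ smooth and $b>0$. Gronwall's inequality for $\int bw^2$ gives uniqueness.

Apply Section 6 with $p=4$ and $g=u_0^{1/4}$. Now $\lambda$ is bounded above and below. The existence time depends only on the period, a lower bound for $u_0$, and bounds on finitely many of its derivatives.

For any $j\ge5$, use (17) with $W=\lambda^{2K/3}e^{d_jz}$, so that the second bracket vanishes. In each monomial of $\mathcal R$, the factors with $i_l\ge4$ are derivatives of $z_{yyy}$ of total order at most $j-3$. By the Gagliardo–Nirenberg–Moser product inequality,

$$\mathcal E_j'\le C_j(1+\mathcal E_j)\quad\text{as long as }\|z\|_{W^{3,\infty}}+\|z_t\|_\infty\text{ is bounded},$$

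uniformly for $0\le\nu\le1$. With $\nu>0$, this shows that the solution of Section 6 is smooth. With $\nu=0$, it shows that a smooth solution continues as long as $\|u\|_{W^{3,\infty}}$ and $1/\min u$ stay bounded.

Suppose $T_1<\infty$ and $u_{xxx}$ is bounded. The mean is conserved, so $\|u\|_{W^{3,\infty}}$ is bounded. At a spatial minimum, $u_t=-nu^{n-1}u_{xxx}\ge-Cu$. Hence $\min u\ge e^{-Ct}\min u_0$, and the solution continues past $T_1$. This is a contradiction. ∎

**(a)** Smooth strictly positive functions are dense in $\mathcal P$. Intersect them with the open dense set of Theorem 1(a), and apply Lemma 12.

**(b)** For $K(2,2)$ and periodic $\varphi$, we have $\frac d{dt}\int u\varphi=\int u^2(\varphi'+\varphi''')$. Thus $M=\int u$, $V=\int u(1-\cos x)$ and $\int u\sin x=0$ are conserved, as is $E=\int u^3$.

Put $S=\int u\sin2x$. Then $S(0)=0$ and $S'=-6\int u^2\cos2x$. Since $\sin2x=2\sin x-2\sin x\,(1-\cos x)$ and $u\ge0$, we have $|S|\le2V$.

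On $[-\pi,\pi]$ the following inequalities hold:

$$1_{\{|x|<\pi/4\}}\cos2x\ge1-4(1-\cos x),\qquad-\cos2x\le\sin^2x,\qquad\sin^4x\le\tfrac{32}{27}(1-\cos x).$$

Also $\int_{-\pi/4}^{\pi/4}\cos2x=1$. If $M\ge4V$, two applications of the Cauchy–Schwarz inequality give

$$\int u^2\cos2x\ge\int_{|x|<\pi/4}u^2\cos2x-\int u^2\sin^2x\ge(M-4V)^2-\big(\tfrac{32}{27}VE\big)^{1/2}.$$

The mean of $(1+\cos x)^k$ is $\rho_k=2^{-k}\binom{2k}k$. For our datum,

$$M=2\pi(1+\rho_{10})>1139,\qquad V=2\pi(1+\rho_{10}/11)<110,$$

$$E=2\pi(1+3\rho_{10}+3\rho_{20}+\rho_{30})<7\cdot10^8.$$

Hence $\int u^2\cos2x>1.85\cdot10^5$, and $T^*\le220/(6\cdot1.85\cdot10^5)<2\cdot10^{-4}$. Apply Lemma 12.

**(c)** A Gaussian is the fourth power of a Gaussian. Apply Theorems 4 and 1(c).

**(d)** Let $t_0=\min\{\delta A^{1-m},\delta^3A^{1-n}\}$. The substitution $u=Aw(x/\delta,t/t_0)$ gives (11) with $\kappa_1,\kappa_2\le1$ and $w(0)=U$. Section 6 then gives $T^*\ge ct_0$. Theorem 2(b), applied at the right edge of the support with $r$ equal to its diameter, gives $T^*\le Ct_0$. ∎
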